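# The Virial Coefficients of Free Anyons at Complex Statistics Angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We continue the partition function of anyons in a harmonic potential to complex values of the statistics angle $\theta$, and prove that the continuation survives the limit of zero frequency. Every virial coefficient of free anyons is therefore analytic in $|\theta|$ on the closed interval from bosons to fermions, and is given there by one convergent series built from perturbation theory. For the third virial coefficient we prove that the expansion in powers of $\sin^2\theta$ has a radius of convergence which is larger than 10, but finite. Its Fourier series thus converges geometrically, and it does not terminate.

## 1 Introduction

The second virial coefficient of the gas of free anyons [1] has long been known in closed form [2]. Myrheim and Olaussen [3] showed by means of path integrals that the third one is finite. They computed it numerically and proposed that, if it is analytic in the statistics angle $\theta$, it should have a rapidly converging expansion

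$$A_3=\frac1{36}+\frac{\sin^2\theta}{12\pi^2}+c_4\sin^4\theta+c_6\sin^6\theta+\ldots\tag{1}$$

We measure areas in units of the squared thermal wave length. The form of this series reflects Sen's symmetry $\theta\to\pi-\theta$ [4], and its second term comes from perturbation theory [5].

A more precise numerical calculation [6] gave $c_4=-(1.652\pm0.012)\times10^{-5}$, and left open whether higher powers occur and whether the series is infinite. The finiteness argument was extended to all $A_n$ in Ref. [7], where analyticity away from the boson point was inferred from that of the energy levels. That inference is not a proof, since $A_n$ is a limit in which infinitely many levels contribute and divergent terms cancel. Rigorous work has mostly concerned the ground state, whose energy density was recently shown to be continuous in $\theta$ [8].

We write $\theta=\pi\alpha$ with $0\le\alpha\le1$, and put $\epsilon=1-\alpha$. For complex values, $\epsilon=x+iy$. We prove two results.

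**I.** *For every $n\ge2$, the virial coefficient $A_n$ extends holomorphically to the union of the rhombus and the disc*

$$|y|<2n^{-3/2}(1-|x|),\qquad\qquad|\alpha|<\tfrac16\,n^{-5/4}.\tag{2}$$

*This set contains the closed interval $0\le\alpha\le1$. The perturbation series at the boson and fermion points both converge, and the resummed series (13) converges uniformly for all statistics.*

**II.** *The expansion (1) holds for all real $\theta$. As a power series in $\sin^2\theta$ it has a radius of convergence $s_0$ with*

$$10<s_0<\infty.\tag{3}$$

*In particular, infinitely many $c_{2j}$ are non-zero. Moreover, $A_3$ is not a meromorphic function of $\theta$.*

The path integral controls the thermodynamic limit for real $\theta$, but diverges for complex $\theta$. Operator methods apply for complex $\theta$, but give bounds which diverge in the thermodynamic limit. We obtain result I by interpolating between the two.

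For result II we use, besides standard operator theory [9], two published facts about three anyons. One is Sen's formula, stated as Eq. (15) below. The other is the coefficient $1/12\pi^2$ in Eq. (1), of which we only need that it is non-zero.

## 2 The Partition Function

We set $\hbar=m=\beta=1$ and confine the particles by a harmonic potential of frequency $\xi\le1$. Their positions are $z_1,\ldots,z_N\in\mathbb C$. With $\mathbf p=-i\nabla$ on $\mathbb R^{2N}$, the Hamiltonian is

$$H=\tfrac12(\mathbf p+\alpha\mathbf a)^2+\tfrac12\xi^2|z|^2,\qquad \mathbf a=\sum_{i<j}\nabla\arg(z_i-z_j).$$

It acts on symmetric functions, and is the Friedrichs extension from smooth functions vanishing near coinciding positions. By a gauge transformation and complex conjugation, we may instead use $\mathbf p\pm\epsilon\mathbf a$ on antisymmetric functions. We write $H_0$ for the ordinary oscillator.

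The Feynman–Kac–Itô formula [10] expresses $Z_N=\operatorname{Tr}e^{-H}$ as an integral over Brownian paths, closed up to a permutation, with the phase $e^{-i\theta Q}$ for a path of winding number $Q$ [3]. To justify it, remove a neighbourhood of the coinciding positions and let it shrink. Almost no path visits these positions.

Define $g_n(\xi,\alpha)$ to be $n\xi^2$ times the coefficient of $\zeta^n$ in $\ln\sum_NZ_N\zeta^N$. The cluster coefficient $b_n$ is the limit of $g_n$ as $\xi\to0$. Each $A_n$ is a polynomial in $b_2,\ldots,b_n$, and in particular $A_3=4b_2^2-2b_3$.

We need a sharper form of the finiteness argument of Refs. [3, 7]. Each cycle of the permutation defines a closed loop. Hence $g_n$ is a finite sum over connected graphs whose vertices are loops, and a line joining two loops of mutual winding number $Q'$ carries the factor $e^{-i\theta Q'}-1$. Integrating over a common translation of all loops, we get

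$$g_n(\xi,\alpha)=\int e^{-\xi^2I}\,dm_\alpha,\qquad I=\frac12\min_{w\in\mathbb C}\sum_{j=1}^n\int_0^1|z_j(\tau)-w|^2d\tau,$$

where the complex measure $m_\alpha$ does not depend on $\xi$.

The factor on a line vanishes if the two loops have disjoint convex hulls. So if $d$ is the sum of the loop diameters, a contributing configuration has diameter at most $d$, and $I\le nd^2/2$. The relative positions of the loops range over a volume bounded by a power of $d$, and $d$ has finite moments of all orders. Thus all moments of $I$ with respect to $|m_\alpha|$ are bounded uniformly in real $\alpha$. For every $M$ it follows that

$$g_n(\xi,\alpha)=\sum_{l<M}g_{n,l}(\alpha)\,\xi^{2l}+O(\xi^{2M}),\qquad g_{n,0}=b_n,\tag{4}$$

uniformly in real $\alpha$.

Now let $\mathcal U$ be a connected open set in the $\alpha$ plane, containing a compact real interval $J$ of positive length. Assume that, for all $N\le n$,

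$$Z_N\text{ extends holomorphically to }\mathcal U,\qquad|Z_N|\le C\xi^{-2N}\text{ locally uniformly.}\tag{5}$$

*Then $g_n$ converges locally uniformly in $\mathcal U$ as $\xi\to0$, so that $b_n$ is holomorphic there.*

To see this, let $K\subset\mathcal U$ be compact. By the two-constants theorem there are a compact $K'\subset\mathcal U$ and a number $\tau>0$ such that every holomorphic $f$ obeys

$$\sup_K|f|\le\big(\sup_J|f|\big)^\tau\big(\sup_{K'}|f|\big)^{1-\tau}.\tag{6}$$

Choose $r_1,\ldots,r_M$ with $\sum_ir_i=1$ and $\sum_ir_i\,i^{-2l}=0$ for $0<l<M$, and put $f_j=\sum_ir_i\,g_n(2^{-j}/i,\alpha)$. By Eq. (4), $f_j=b_n+O(4^{-jM})$ on $J$. By Eq. (5), $f_j=O(4^{jn})$ on $K'$. Hence $f_{j+1}-f_j=O(4^{-j(M\tau-n)})$ on $K$, which is summable for large $M$. This extends $b_n$ holomorphically to $\mathcal U$.

The same argument applies to $(g_n-g_{n,0})/\xi^2$, and by induction it extends every $g_{n,l}$. The remainder in Eq. (4) is then holomorphic, and $O(\xi^{-2n})$ on $K'$. For large $M$ it tends to zero on $K$, by Eq. (6). This proves the assertion. It also shows that the limit $\xi\to0$ may be taken order by order in perturbation theory.

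## 3 The Harmonic Oscillator

To verify Eq. (5) we use quadratic forms $t$, on the form domain of $H_0$, which depend polynomially on $\alpha$ and satisfy

$$\operatorname{Re}t(\psi)\ge c\langle\psi,H_0\psi\rangle,\qquad|t(\psi)|\le C\langle\psi,H_0\psi\rangle.\tag{7}$$

The constants must be locally uniform in $\alpha$ and independent of $\xi$.

Such forms define a holomorphic family of sectorial operators $T$. The inverse $T^{-1}$ has the form $H_0^{-1/2}BH_0^{-1/2}$ with $B$ bounded, so a high power of it is trace class. Therefore $e^{-T}$ has locally bounded trace norm, and its trace is holomorphic. Orthonormalize the generalized eigenvectors of $T$ successively, so that the eigenvalues are $t(e_j)$ with $e_j$ orthonormal. Lidskii's theorem and Jensen's inequality give

$$|\operatorname{Tr}e^{-T}|\le\sum_je^{-c\langle e_j,H_0e_j\rangle}\le\operatorname{Tr}e^{-cH_0}\le(c\xi)^{-2N}.\tag{8}$$

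We shall use the pair coordinates $u_{ij}=(z_i-z_j)/\sqrt2$. Let $\Pi_{ij}$ be the orthogonal projection onto the $u_{ij}$ plane. Then $\sum_{i<j}\Pi_{ij}$ equals $N/2$ on the relative coordinates and vanishes on the centre of mass. By the Cauchy–Schwarz inequality,

$$|\mathbf a|^2\le\frac N2\sum_{i<j}|u_{ij}|^{-2}.$$

**Away from the boson point.** We need a Hardy inequality of the kind proved in Refs. [11, 12]. We follow the idea of Ref. [12], keeping track of the constant. Let $\psi$ be an antisymmetric test function, let $-1<x<1$, and put $\mathbf D=\mathbf p+x\mathbf a$.

Rotate the pair $ij$ about its midpoint, so that $u_{ij}=|u_{ij}|e^{i\varphi}$. If all other particles lie outside the circle described by the pair, their vector potential along the circle is removed by a $\pi$-periodic gauge transformation. Only odd Fourier modes $m$ occur, and $|m+x|\ge1-|x|$. On such a circle,

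$$(1-|x|)^2\oint\frac{|\psi|^2}{|u_{ij}|^2}\,d\varphi\le\oint|\Pi_{ij}\mathbf D\psi|^2\,d\varphi.$$

Otherwise some particle $l$ lies on or inside the circle. The length $\rho_{ijl}$ of the relative coordinate vector of the triple then satisfies $\rho_{ijl}^2\le\frac43|u_{ij}|^2$. For a given triple this happens for at most one of its pairs, since a triangle has at most one angle $\ge\pi/2$.

The projections onto the relative coordinates of all triples add up to at most $N(N-2)/3$. Hardy's inequality in $\mathbb R^4$ and the diamagnetic inequality therefore give $\sum\|\psi/\rho_{ijl}\|^2\le\frac13N(N-2)\|\mathbf D\psi\|^2$. Altogether,

$$\|\mathbf a\psi\|^2\le\frac N2\left(\frac N{2(1-|x|)^2}+\frac{4N(N-2)}9\right)\|\mathbf D\psi\|^2\le\frac{N^3\,\|\mathbf D\psi\|^2}{4(1-|x|)^2}.\tag{9}$$

In particular $\|\mathbf D\psi\|$ and $\|\mathbf p\psi\|$ are equivalent. The test functions are dense in the form domain of $H_0$, because the coinciding positions have codimension two. The form of $H$, continued as a polynomial in $\epsilon$, has real part

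$$\tfrac12\|\mathbf D\psi\|^2-\tfrac12y^2\|\mathbf a\psi\|^2+\tfrac12\xi^2\|z\psi\|^2.$$

By Eq. (9) it obeys Eq. (7) in the rhombus (2), for all $N\le n$. Hence Eq. (5) holds in the rhombus.

**At the boson point.** Here Eq. (9) degenerates. We use the non-Hermitian Hamiltonian of Refs. [5, 13], with the fluxes smeared over a radius $\delta>0$. Put $z_{ij}=z_i-z_j$ and

$$\Phi=\tfrac12\sum_{i<j}\ln(|z_{ij}|^2+\delta^2),\qquad V_\delta=-2\sum_{i<j}\frac{\bar z_{ij}}{|z_{ij}|^2+\delta^2}\,(\bar\partial_i-\bar\partial_j).$$

Let $\mathbf a_\delta$ be $\nabla\Phi$ rotated by $\pi/2$ in each particle plane. Direct calculation gives

$$e^{\alpha\Phi}(H_0+\alpha V_\delta)e^{-\alpha\Phi}=\tfrac12(\mathbf p+\alpha\mathbf a_\delta)^2+\tfrac\alpha2\nabla^2\Phi+\tfrac12\xi^2|z|^2.\tag{10}$$

The operator $V_\delta$ is not bounded, uniformly in $\delta$, as a form relative to $H_0$. It becomes so after a shift by half a derivative. Kato's inequality in the plane [14] states that $|u_{ij}|^{-1}\le\gamma\,p_{ij}$, where $p_{ij}=|\Pi_{ij}\mathbf p|$ and $\gamma=\Gamma(\frac14)^4/4\pi^2<4.38$. Therefore

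$$|\langle\chi,V_\delta\psi\rangle|\le\sum_{i<j}\big\||u_{ij}|^{-1/2}\chi\big\|\,\big\||u_{ij}|^{-1/2}\,2\partial_{\bar u_{ij}}\psi\big\|\le\gamma\sum_{i<j}\|p_{ij}^{1/2}\chi\|\,\|p_{ij}^{3/2}\psi\|.$$

We have $\sum p_{ij}\le\frac12N^{3/2}|\mathbf p|$ and $\sum p_{ij}^3\le\frac12N|\mathbf p|^3$. Also $\mathbf p^2\le2H_0$ and, for $N\ge2$,

$$|\mathbf p|^4\le4H_0^2+4N\xi^2\le6H_0^2.$$

The first of these last two inequalities follows by expanding $H_0^2$, and the second from $H_0\ge N\xi$. The Cauchy–Schwarz inequality and the operator monotonicity of fractional powers now give

$$|\langle\chi,V_\delta\psi\rangle|\le5.1\,N^{5/4}\,\|H_0^{1/4}\chi\|\,\|H_0^{3/4}\psi\|,\tag{11}$$

since $4.38\,(3/2)^{3/8}<5.1$. Consequently the form of

$$T_\delta=H_0+\alpha H_0^{1/4}V_\delta H_0^{-1/4}$$

obeys Eq. (7) in the disc (2), with constants independent of $\delta$.

Let $\alpha\ge0$ be real and in the disc. Both $H_0+\alpha V_\delta$ and the operator (10) differ from $H_0$ by first order terms with smooth coefficients, all of whose derivatives are bounded. Iterating the eigenvalue equation shows that their generalized eigenfunctions, and those of $T_\delta$, are Schwartz functions. The operators $H_0^{\pm1/4}$ and $e^{\pm\alpha\Phi}$ preserve this class. So $T_\delta$ and the self-adjoint operator (10) have the same eigenvalues, with the same multiplicities.

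It follows that $\operatorname{Tr}e^{-T_\delta}$ is the path integral with the weight

$$\exp\left(-i\alpha\int\mathbf a_\delta\cdot dz-\frac\alpha2\int\nabla^2\Phi\,d\tau\right).\tag{12}$$

Its modulus is at most one, because $\nabla^2\Phi\ge0$. As $\delta\to0$ it tends to $e^{-i\theta Q}$ in probability, because almost every path stays a positive distance away from the coinciding positions. Hence $\operatorname{Tr}e^{-T_\delta}\to Z_N$ for these real $\alpha$. By Eq. (8) and Vitali's theorem, the traces converge throughout the disc, and Eq. (5) holds there as well.

By Section 2, $b_2,\ldots,b_n$, and therefore $A_n$, are holomorphic in both regions (2). The two continuations agree, since the intersection is convex and contains a real interval.

Finally, put $\phi=\arctan(2n^{-3/2})$. The lens $\left|\arg\frac{1+\epsilon}{1-\epsilon}\right|<\phi$ lies in the rhombus, and is mapped onto the unit disc by

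$$w=\tanh\left(\frac\pi{2\phi}\operatorname{artanh}\epsilon\right).$$

Since $A_n$ is even in $\epsilon$, we obtain

$$A_n=\sum_{j=0}^\infty a_{n,j}\,w^{2j}.\tag{13}$$

Here $a_{n,j}$ is a linear combination of the perturbation coefficients at the fermion point up to order $2j$. The disc (2) and its mirror image cover the two corners of the lens, so $A_n$ is holomorphic near the closed lens. Thus $dA_n/dw$ belongs to the Hardy space $H^1$, which implies $\sum_j|a_{n,j}|<\infty$. The series converges uniformly for $0\le\alpha\le1$, and result I is proved.

## 4 The Third Virial Coefficient

For three particles the relative configuration space is $\mathbb C^2$. On its unit sphere $S^3$, consider

$$L(\epsilon)=(\mathbf p+\epsilon\mathbf a)^2+1,\qquad q(g,f)=\langle(\mathbf p+\bar\epsilon\mathbf a)g,(\mathbf p+\epsilon\mathbf a)f\rangle+\langle g,f\rangle,$$

where the form $q$ defines $L$ on antisymmetric functions in the Sobolev space $H^1(S^3)$. The form is bounded, since $f$ is odd in each $u_{ij}$, so that $\|f/u_{ij}\|\le\|\nabla f\|$. We denote the eigenvalues of $L$ by $\lambda_j=\nu_j^2$, repeated according to algebraic multiplicity.

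For real $\epsilon$ we take $\nu_j\ge1$. The relative energies are $\xi(\nu_j+1+2l)$ with $l=0,1,\ldots$, and hence

$$Z_3=\frac{Z_1\,\Theta}{2\sinh\xi},\qquad\Theta(\xi,\epsilon)=\sum_je^{-\xi\nu_j}.\tag{14}$$

The smaller systems have $Z_1=(2\sinh\frac\xi2)^{-2}$ and $Z_2=Z_1\cosh(\epsilon\xi)/(2\sinh^2\xi)$. Sen's formula [4], in the version stated in Ref. [3], is equivalent to

$$\Theta(\xi,\epsilon)-\Theta(\xi,1-\epsilon)=\frac{\sinh\big(3\xi(\epsilon-\frac12)\big)}{2\sinh\xi\,\sinh\frac{3\xi}2},\qquad0\le\epsilon\le1.\tag{15}$$

The same equation is satisfied by the contribution of the levels linear in $\epsilon$ [6],

$$\Theta_{\rm lin}=\frac{\cosh3\xi\epsilon}{4\sinh\xi\,\sinh^2\frac{3\xi}2}=\sum_{\rm lin}e^{-\xi\nu}.$$

The last sum runs over $\nu=4+2l_1+3l_2+3l_3\pm3\epsilon$, with integers $l_i\ge0$ and both signs. Therefore $\Theta^*=\Theta-\Theta_{\rm lin}$ is invariant under $\epsilon\to-\epsilon$ and $\epsilon\to1-\epsilon$.

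Let $\Delta$ denote the difference between the values at $\epsilon$ and at $0$. Expanding in $\xi$, we find

$$\Delta\left(\frac{\Theta_{\rm lin}}{2\sinh\xi}-Z_2\right)\to\frac{\epsilon^4-\epsilon^2}6,\qquad\qquad4\Delta(b_2^2)=\epsilon^4-\epsilon^2.$$

Since $b_3=3\lim(Z_3/Z_1-Z_2+Z_1^2/3)$, these polynomials cancel in $A_3$. This leaves the known formula [6, 15]

$$\Delta A_3=-3\lim_{\xi\to0}\frac{\Delta\Theta^*}\xi.\tag{16}$$

**The spectrum at complex $\epsilon$.** For $h\ge1$ let $\mathcal R_h$ be the rectangle $|x|<4/5$, $|y|<h$. From now on $c$, $C$ and $k_0$ are positive constants independent of $h$. We claim that, for $\epsilon\in\mathcal R_h$ and $k\ge k_0h^3$, the operator $L+k^2$ is invertible and

$$|\lambda_j+k^2|\ge\frac{k^2}{Ch},\qquad\qquad\sum_j|\lambda_j+k^2|^{-3}\le Ch^3.\tag{17}$$

The form $q$ need not be sectorial in $\mathcal R_h$. We restore positivity by changing the phase of the test function, a device known as $T$-coercivity [16]. Put $\|f\|_k^2=\|\nabla f\|^2+(1+k^2)\|f\|^2$.

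First keep only the flux of one pair, $\mathbf a=\nabla\varphi$ with $\varphi=\arg u_{ij}$. On the Fourier mode $f_m\propto e^{im\varphi}$, with $m$ odd,

$$q(f_m,f_m)+k^2\|f_m\|^2=P_m+\mu_m^2\|f_m/u_{ij}\|^2,\qquad\mu_m=\operatorname{sgn}(m)\,(m+\epsilon).$$

Here $P_m=\|f_m\|_k^2-m^2\|f_m/u_{ij}\|^2\ge0$. We have $\operatorname{Re}\mu_m\ge|m|/5$ and $|\mu_m|\le3h|m|$. Let $S_{ij}$ multiply the mode $m$ by $\mu_m/|\mu_m|$. Then

$$\operatorname{Re}\big[q(S_{ij}f_m,f_m)+k^2\langle S_{ij}f_m,f_m\rangle\big]=\frac{\operatorname{Re}\mu_m}{|\mu_m|}\big(P_m+|\mu_m|^2\|f_m/u_{ij}\|^2\big)\ge\frac ch\|f_m\|_k^2.$$

To treat three fluxes, take a smooth partition of unity $\chi_0^2+\sum\chi_{ij}^2=1$. Each $\chi_{ij}$ is the same function of $|u_{ij}|$, equal to one near the circle $u_{ij}=0$, and the three supports are disjoint. Define

$$S=\chi_0^2+\sum_{i<j}\chi_{ij}S_{ij}\chi_{ij}.$$

This operator commutes with permutations, and $\|Sf\|_k\le C\|f\|_k$.

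In $q(Sf,f)$ we move one factor $\chi$ to the second argument. On the support of $\chi_{ij}$ we then drop the fields of the other two pairs, and on the support of $\chi_0$ we drop all of $\mathbf a$. The fields dropped are bounded there, and so is $\mathbf a$ on the support of $\nabla\chi$. Each error is thus at most $Ch^2\|f\|_0\|f\|\le Ch^2k^{-1}\|f\|_k^2$. Since $\sum_\chi\|\chi f\|_k^2\ge\|f\|_k^2$, we obtain

$$\operatorname{Re}\big[q(Sf,f)+k^2\langle Sf,f\rangle\big]\ge\left(\frac ch-\frac{Ch^2}k\right)\|f\|_k^2.$$

For $k\ge k_0h^3$ the first term dominates. The adjoint form is the one with $\bar\epsilon$, and obeys the same estimate. Hence $L+k^2$ has an inverse, holomorphic in $\epsilon$, which is bounded by $Ch$ from the dual norm of $\|\cdot\|_k$ to $\|\cdot\|_k$.

On $L^2$ this inverse has norm at most $Ch/k^2$, which gives the first part of Eq. (17). It also equals $(1-\nabla^2)^{-1/2}B(1-\nabla^2)^{-1/2}$ with $\|B\|\le Ch$. As $\operatorname{Tr}(1-\nabla^2)^{-3}$ is finite, its Schatten 3-norm is at most $Ch$. Weyl's inequality gives the second part.

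**An integral for $A_3$.** As for the unitary gas [17], it is useful to integrate over imaginary values $\nu=ik$. Define

$$G(k,\epsilon)=\sum_j(\lambda_j+k^2)^{-3}-G_{\rm lin}(k,\epsilon),\qquad G_{\rm lin}=\sum_{\rm lin}(\nu^2+k^2)^{-3}.$$

For the linear levels $|\nu^2+k^2|\ge(\operatorname{Re}\nu)^2$ and $\operatorname{Re}\nu>8/5$. So $G_{\rm lin}$ is holomorphic in $|x|<4/5$, and bounded uniformly in $k\ge0$. By Eq. (17), $G$ is holomorphic and $O(h^3)$ in $\mathcal R_h$ when $k\ge k_0h^3$.

The symmetries of $\Theta^*$ hold for every $\xi$, so they are symmetries of its set of exponents, counted with signs. Hence $G(k,\epsilon)=G(k,-\epsilon)=G(k,\epsilon-1)$, and $G$ extends to a periodic function in the whole strip $|y|<h$. For given $k$ we may take the strip to have half-width $(k/k_0)^{1/3}$. The usual bound on the Fourier coefficients of a periodic holomorphic function then gives

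$$|\Delta G(k,\epsilon)|\le Ck\,e^{-\pi(k/k_0)^{1/3}}\qquad\text{for }|y|<h,\quad k\ge\kappa\equiv8k_0h^3.\tag{18}$$

For $\nu>0$ we have

$$\int_0^\infty\frac{\cos k\xi\,dk}{(k^2+\nu^2)^3}=\frac{\pi(3+3\nu\xi+\nu^2\xi^2)}{16\nu^5}\,e^{-\nu\xi}.$$

We sum this over the levels and differentiate, which yields, for real $\epsilon$,

$$\Delta\Theta^*=-\frac{16}\pi\,\partial_\xi\,(\xi^{-1}\partial_\xi)^2\int_0^\infty\Delta G\,\cos k\xi\,dk.$$

By Eq. (18) the integral is a smooth even function of $\xi$. Only its $\xi^6$ term contributes to Eq. (16), and we arrive at

$$A_3=\frac1{36}-\frac{16}{5\pi}\int_0^\infty k^6\,\Delta G(k,\epsilon)\,dk.\tag{19}$$

This formula continues $A_3$ to complex $\epsilon$ as long as $L(\epsilon)$ has no eigenvalue in $(-\infty,0]$. For real $\epsilon$ there is none. If $\epsilon$ is not real and $Lf=-k^2f$, then $\epsilon$ is a root of the real quadratic polynomial

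$$\|f\|_k^2+2\epsilon\operatorname{Re}\langle\mathbf pf,\mathbf af\rangle+\epsilon^2\|\mathbf af\|^2.$$

The other root is $\bar\epsilon$, so $|\epsilon|^2=\|f\|_k^2/\|\mathbf af\|^2$.

To bound this ratio we use Melnikov's identity [18],

$$|\mathbf a|^2=\sum_{i<j}|u_{ij}|^{-2}+R^{-2},$$

where $R$ is the circumradius of the triangle $z_1z_2z_3$. On $S^3$ we have $3R^2\ge1$, because the centroid minimizes the sum of squared distances to the corners. Oddness in $u_{ij}$, together with $\sum\Pi_{ij}=3/2$, gives $\sum\|f/u_{ij}\|^2\le\frac32\|\nabla f\|^2$. No spherical harmonic of degree $0$ or $1$ is antisymmetric, so $\|f\|_0^2\ge9\|f\|^2$. Consequently

$$\|\mathbf af\|^2\le\tfrac32\|\nabla f\|^2+3\|f\|^2=\tfrac32\|f\|_0^2+\tfrac32\|f\|^2\le\tfrac53\|f\|_0^2.$$

Thus $A_3$ is holomorphic in the disc $|\epsilon|^2<3/5$. It is even, and by periodicity it is also holomorphic in the integer translates of this disc. It is therefore a holomorphic function of $s=\sin^2\pi\epsilon=\sin^2\theta$ on the image of the disc.

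Now $|s|=\sin^2\pi x+\sinh^2\pi y$ increases with $|y|$. Along the circle $|\epsilon|^2=3/5$ it decreases as $|x|$ grows from $0$ to $1/2$. The image therefore contains all $s$ with

$$|s|<\cosh^2\big(\pi\sqrt{7/20}\big)=10.79\ldots$$

This proves the expansion (1) and the lower bound in Eq. (3). The discs also cover the strip $|y|<\sqrt{7/20}$, so the coefficient of $\cos2j\theta$ in $A_3$ is $O(41^{-j})$.

## 5 The Fourier Series

It remains to show that the series does not converge everywhere. Suppose, more generally, that $A_3$ extends to a single-valued function $F(\epsilon)$, holomorphic outside a discrete subset of the plane. We shall bound $\operatorname{Re}F$ from above by a power of $|y|$, which is impossible for a non-constant periodic function.

Fix $h\ge1$ and split the integral (19) at $k=\kappa$. For real $\epsilon$ this gives

$$A_3=U(\epsilon)+\sum_jW(\lambda_j),\qquad W(\lambda)=-\frac{16}{5\pi}\int_0^\kappa\frac{k^6\,dk}{(k^2+\lambda)^3}.$$

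The function $U$ collects the constant, the part $k>\kappa$, and the integrals of $G(k,0)$ and $G_{\rm lin}(k,\epsilon)$ over $k<\kappa$. By Eq. (18) it is holomorphic in $\mathcal R_h$, with $|U|\le C\kappa^7$.

For $\operatorname{Re}\nu>0$, the integral of $k^6(k^2+\nu^2)^{-3}-1$ over all $k>0$ equals $-15\pi\nu/16$. Hence

$$W(\nu^2)=3\nu+W_0(\nu^2),\qquad W_0(\lambda)=-\frac{16}{5\pi}\left(\kappa-\int_\kappa^\infty\left[\frac{k^6}{(k^2+\lambda)^3}-1\right]dk\right).$$

The function $W_0$ is holomorphic outside the half-line $\lambda\le-\kappa^2$, which by Eq. (17) contains no eigenvalue. We may therefore define, for all $\epsilon\in\mathcal R_h$,

$$E(\epsilon)=\operatorname{Re}U+\sum_j\big(3|\operatorname{Re}\nu_j|+\operatorname{Re}W_0(\lambda_j)\big).$$

This does not depend on the signs of the square roots $\nu_j$.

A term with $|\lambda_j|\ge2\kappa^2$ equals $\operatorname{Re}W(\lambda_j)$, and is bounded by $C\kappa^7|\lambda_j+\kappa^2|^{-3}$. A term with $|\lambda_j|<2\kappa^2$ is bounded by $Ch^3\kappa$, by the first part of Eq. (17). By the second part there are at most $Ch^3\kappa^6$ terms of the latter kind. Thus

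$$E(\epsilon)\le Ch^6\kappa^7\le Ch^{27}\qquad\text{in }\mathcal R_h.\tag{20}$$

Call a point of $\mathcal R_h$ *regular* if no eigenvalue vanishes or has a branch point there. By the analytic Fredholm theorem and analytic perturbation theory [9], all but countably many points are regular. A *branch* at a regular point is a function

$$B(\epsilon)=U(\epsilon)+\sum_j\big(3\nu_j(\epsilon)+W_0(\lambda_j(\epsilon))\big),$$

where the $\nu_j$ are holomorphic square roots of the $\lambda_j$, and all but finitely many have positive real part.

Every branch is holomorphic near that point. Indeed, choose a circle $|\lambda|=\Lambda>\kappa^2$ which avoids the spectrum and encloses the exceptional eigenvalues. The finitely many terms inside are holomorphic. The remaining sum is an integral over $k\le\kappa$ of the trace of $(L+k^2)^{-3}$ on the complementary spectral subspace, which is holomorphic too. The neighbourhood obtained in this way depends on $\Lambda$, but not on the signs chosen inside the circle.

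The essential property of a branch is that reversing the sign of a root can only lower its real part:

$$\operatorname{Re}B=E-6\sum_{\operatorname{Re}\nu_j<0}|\operatorname{Re}\nu_j|.\tag{21}$$

Take a vertical segment $\{x+iy:|y|<h\}$ in $\mathcal R_h$ which consists of regular points and avoids the singularities of $F$. All but countably many $x$ will do. Consider the set of points of the segment near which $F$ coincides with a branch. It contains the real point, and it is open.

It is also closed. Let $\epsilon_i\to\epsilon_*$ be points of the set. The values $F(\epsilon_i)$ are bounded. So, by Eqs. (20) and (21), the roots with negative real part at $\epsilon_i$ satisfy $|\operatorname{Re}\nu_j|\le C'$, with $C'$ independent of $i$. If such a root has $k=|\operatorname{Im}\nu_j|\ge\kappa$, then Eq. (17) gives

$$\frac{k^2}{Ch}\le|\nu_j^2+k^2|\le C'(C'+2k),$$

which bounds $k$. The corresponding eigenvalues thus stay inside a fixed circle $|\lambda|=\Lambda$, which we may take to avoid the spectrum at $\epsilon_*$. For large $i$, the branch at $\epsilon_i$ is then the restriction of a branch at $\epsilon_*$. By the identity theorem, $F$ equals that branch near $\epsilon_*$.

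Hence $F$ is a branch along the whole segment, and $\operatorname{Re}F\le Ch^{27}$ there. Since $h$ is arbitrary, continuity and periodicity give

$$\operatorname{Re}F(\epsilon)\le C(1+|y|)^{27}$$

wherever $F$ is defined.

An isolated singularity near which the real part is bounded above is removable, so $F$ is entire. By the Borel–Carathéodory inequality it is a polynomial, and being periodic it is constant. But its Taylor expansion at the fermion point is $\frac1{36}+\frac1{12}\epsilon^2+\ldots$. This is the result of second order perturbation theory [5], which by Section 2 gives the true Taylor coefficient.

The contradiction shows that $A_3$ is neither entire nor meromorphic. In particular $s_0<\infty$, and result II is proved.

## 6 Discussion

The Fourier series proposed in Ref. [3] does converge rapidly, but no finite part of it is exact. Its coefficients satisfy $\limsup_j|c_{2j}|^{1/j}=1/s_0>0$. We can also exclude any rational function of $\theta$, $\sin\theta$ and $\cos\theta$ as a formula for $A_3$.

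The obstruction has a physical meaning. By Eq. (19), the continuation can fail only if some $\nu_j^2$ reaches the non-positive real axis. Three anyons then fall to the centre, as in the Efimov effect. This never happens for physical statistics, but our result shows that it must happen for complex $\theta$.

We have no explicit upper bound on $s_0$, and the lower bound is probably far from sharp. As a heuristic guide only, if $A_3$ were dominated by one term $\sqrt{1+s/s_0}$, the numerical value of $c_4$ in Ref. [6] would give $s_0\approx130$. A threshold so far from the real axis would account for the accuracy of the first two terms in Eq. (1).

Finally, at the boson point $\alpha=|\theta|/\pi$. Result I therefore implies that each $A_n$ has there the form $f(\theta^2)+|\theta|\,g(\theta^2)$, with $f$ and $g$ analytic. Logarithms and fractional powers cannot occur. We have $g=0$ for $n=3$, but we do not decide whether this also holds for $n\ge4$, as conjectured in Ref. [7]. Nor do we make any claim about the convergence of the virial series in the density.
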